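\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{THEO}{Theorem}
\newtheorem{LEMM}{Lemma}
\newtheorem{CORO}{Corollary}
\newtheorem{DEFI}{Definition}
\newtheorem{EXAMPLE}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\qed}{\hfill$\Box$}

\begin{document}
\title{Exact Measurement Bounds and Polynomial-Time Recovery\\ for Sparse Signal Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In distributed compressive sensing, $J$ sensors measure correlated sparse signals separately, and one decoder recovers them all. When the locations of the coefficients are unknown, the achievable and converse bounds of Duarte, Wakin, Baron, Sarvotham, and Baraniuk differ by $|\Gamma|$ measurements for each set $\Gamma$ of sensors. We close this gap. One extra measurement per set suffices in place of $|\Gamma|$, and we determine the exact measurement region of every finite union of subspaces. For common/innovation models we attain the improved bound, with probability one, in an expected polynomial number of real arithmetic operations. This uses specially designed random matrices with very large entries. A second design has integer entries of polynomial length and a small failure probability. Its decoder runs in polynomial time at the improved bound for fixed $J$, and at the earlier bound for all $J$.
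\end{abstract}

\section{Introduction}

Compressive sensing (CS) recovers a $K$-sparse signal $x\in\R^N$ from a short vector of linear measurements $y=\Phi x$~\cite{CRT,Donoho}. For a fixed signal, $K+1$ Gaussian measurements suffice with probability one if the decoder searches through all supports~\cite{DCS}. The familiar efficient decoders ask for more. Convex programming uses $O(K\log N)$ measurements, and algebraic decoders of Prony type use $2K$~\cite{AT}. Spatial coupling reaches the optimal rate asymptotically for signals with a known distribution~\cite{DJM}. Lattice reduction needs very few measurements, but assumes arithmetic structure such as rational entries~\cite{GZ}.

Distributed compressive sensing (DCS)~\cite{DCS} poses the same problem for $J$ signals that are measured separately and decoded together. Duarte et al.~\cite{Duarte} studied it for ensembles made of a common component and individual innovations. When the coefficient locations are known, they found exactly how many measurements each set $\Gamma$ of sensors must collect. When the locations are unknown, they showed that $|\Gamma|$ further measurements suffice, using a decoder that enumerates the whole model. Their converse requires no further measurements at all.

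Park et al.~\cite{Park} later extended the bound for known locations to components shared by only some of the sensors. Haghighatshoar~\cite{Hag} used message passing to attain a region of Slepian--Wolf type~\cite{SW} for memoryless sources, asymptotically in $N$ and with vanishing mean squared error. Sampling theorems for unions of subspaces~\cite{LuDo,BD} concern a single encoder that sees the whole signal. To our knowledge, the bound of~\cite{Duarte} has remained the best general one for exact recovery of a fixed ensemble with unknown locations.

This paper improves both the bound and the decoder. Section~\ref{sec:models} describes the models, and Section~\ref{sec:bounds} states the results. We reduce the overhead from $|\Gamma|$ to $1$, determine for every model exactly when this last measurement is needed, and attain the improved bound in a polynomial number of arithmetic operations. For a single signal, we obtain polynomial-time recovery of an arbitrary real $K$-sparse vector from $K+1$ measurements; we know of no earlier result of this kind. The main decoder is analyzed in Section~\ref{sec:central}, and the other proofs are in the appendices.

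Several ingredients come from elsewhere. The rank formula behind our bounds is Rado's theorem~\cite{Rado,Perfect}, and the reduction from $|\Gamma|$ to $1$ is a short consequence of it. One step toward the exact region counts dimensions separately for each set of sensors at which two ensembles differ, as Osserman and Trager do for multiprojective varieties~\cite[Sec.~3]{OT}. The bipartite graph and the use of cross-validation are from~\cite{Duarte}. Matrix entries of widely different sizes, and decoding by near coincidences between estimates, appear in work of Li and Zhang~\cite{LZ}, whose idealized single-signal decoder uses about $5K$ measurements.

\section{Ensemble Models and Equality Patterns}
\label{sec:models}

\subsection{Notation and Definitions}

Let $\Lambda=\{1,\dots,J\}$. An ensemble is a vector $X=(x_1,\dots,x_J)\in\R^{JN}$ with each $x_j\in\R^N$. Norms are Euclidean or operator norms unless marked otherwise. An {\em ensemble sparsity model} (ESM) is a finite nonempty set $\cP$ of real matrices with $JN$ rows, called location matrices. We write $V_P$ for the column span of $P$. The ensembles of the model are the points of $\bigcup_{P\in\cP}V_P$.

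\begin{DEFI}
For $\Gamma\subseteq\Lambda$, let $\R^\Gamma$ be the space of ensembles with $x_j=0$ for all $j\notin\Gamma$. The {\em conditional dimension} of a subspace $V\subseteq\R^{JN}$ is
\[
D(\Gamma,V)=\dim(V\cap\R^\Gamma).
\]
\end{DEFI}

It counts the degrees of freedom that remain when the signals outside $\Gamma$ are revealed.

\subsection{Equality Patterns}

Put $x_0=0$. A {\em test at index $n$} is a linear form $e(X)=x_i(n)-x_j(n)$ with $0\le i<j\le J$.

\begin{DEFI}
A {\em pattern} is the common kernel of a set of tests.
\end{DEFI}

At each index, the tests defining a pattern $U$ form a graph on $\{0,\dots,J\}$. Each component that does not contain $0$ gives a {\em block}, that is, a set of entries that must be equal. Entries in no block must be zero. The indicator vectors of the blocks are an orthogonal basis of $U$, and we collect them as the columns of a matrix $A_U$. Thus $D(\Gamma,U)$ is the number of blocks whose sensors all lie in $\Gamma$. The smallest pattern containing $X$ is the common kernel of the tests that vanish at $X$.

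\subsection{Common/Innovation ESMs}

In a {\em common/innovation ESM}~\cite{Duarte}, every location matrix has full column rank and describes signals $x_j=z_C+z_j$. Here $z_C$ is supported on a prescribed set of size $K_C(P)$, and $z_j$ on a prescribed set of size $K_j(P)$. Full rank means that no index lies in all $J+1$ supports. The overlap size $K_C(\Gamma,P)$ counts the indices of the common support that lie in the innovation support of every sensor outside $\Gamma$.

Each such $V_P$ is a pattern. Every innovation entry is a block by itself. Every index of the common support gives one more block, formed by the sensors with no innovation there. Counting the blocks inside $\Gamma$ gives
\begin{equation}
D(\Gamma,V_P)=\sum_{j\in\Gamma}K_j(P)+K_C(\Gamma,P).
\label{eq:ci}
\end{equation}

\begin{EXAMPLE}
\label{ex:one}
The running example of~\cite{Duarte} has $x_1=[3~1~0~0]^T$ and $x_2=[1~1~0~0]^T$. Its smallest pattern $V$ has two blocks at index $1$ and one at index $2$. Hence $D(\{1\},V)=D(\{2\},V)=1$ and $D(\Lambda,V)=3$.
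\end{EXAMPLE}

\section{Exact Measurement Bounds}
\label{sec:bounds}

\subsection{Distributed Measurements}

Sensor $j$ records $y_j=\Phi_jx_j$, where $\Phi_j$ is $M_j\times N$. We write $Y=\Phi X$ with $\Phi=\mathrm{diag}(\Phi_1,\dots,\Phi_J)$, and put
\[
M(\Gamma)=\sum_{j\in\Gamma}M_j,\qquad m=M(\Lambda),\qquad q=\max\{m,JN,10\}.
\]
Densities and null sets refer to the $mN$ entries of the $\Phi_j$. Independent Gaussian entries are one example of a distribution with a density. The decoder knows the measurement matrices and the parameters used to generate them.

The case of known locations is settled by the following form of Rado's theorem, derived in Appendix~\ref{app:rank}.

\begin{LEMM}
\label{lem:rank}
For a subspace $V$, let $\nu(V)=\max_{\Gamma\subseteq\Lambda}\,(D(\Gamma,V)-M(\Gamma))$, where $\Gamma=\emptyset$ is allowed. Then $\dim(V\cap\ker\Phi)\ge\nu(V)$ for every $\Phi$, with equality for almost every $\Phi$.
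\end{LEMM}

When equality holds we call $\Phi$ {\em generic on $V$}. Its rank on $V$ is then the largest possible.

\subsection{Recovery with an Unknown Location Matrix}

In view of (\ref{eq:ci}), Theorem~3 of~\cite{Duarte} says that Gaussian measurements recover $X\in V_P$ in a common/innovation ESM if
\begin{equation}
M(\Gamma)\ge D(\Gamma,V_P)+|\Gamma|\quad\text{for all }\Gamma\subseteq\Lambda.
\label{eq:old}
\end{equation}
We call a subspace $V$ {\em admissible} if it meets the weaker condition
\begin{equation}
M(\Gamma)\ge D(\Gamma,V)+1\quad\text{for all nonempty }\Gamma\subseteq\Lambda.
\label{eq:new}
\end{equation}
Subspaces of an admissible subspace are admissible.

\begin{THEO}
\label{th:ach}
{\em (Achievable, unknown $P$)} Let $\cP$ be any ESM, let $\mathcal{A}$ be the union of its admissible subspaces $V_P$, and fix $X\in\mathcal{A}$. If $\Phi$ has a density, then with probability one there is $\sigma=\sigma(X,\Phi)>0$ such that
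\[
\|\Phi X'-\Phi X\|\ge\sigma\|X'-X\|\quad\text{for all }X'\in\mathcal{A}.
\]
In particular, $X$ is the only point of $\mathcal{A}$ consistent with $Y$. For any noise vector $w$, least squares over $\mathcal{A}$ applied to $Y+w$ has error at most $2\|w\|/\sigma$.
\end{THEO}

The proof is in Appendix~\ref{app:rank}. We next decide exactly when the remaining measurement is needed. Call $(M_1,\dots,M_J)$ {\em achievable} for $\cP$ if there are a distribution of $\Phi$ and a Borel decoder $\Delta$ such that $\Pr[\Delta(\Phi,\Phi X)=X]=1$ for every ensemble $X$ of the model. The distribution is arbitrary, and the matrices $\Phi_j$ may be dependent.

\begin{THEO}
\label{th:exact}
{\em (Exact region)} For any ESM $\cP$, define
\[
R(\Gamma)=\max_{P,P'\in\cP}\min\bigl\{D(\Gamma,V_P)+1,\;D(\Gamma,V_{P'})+1,\;D(\Gamma,V_P+V_{P'})\bigr\}.
\]
Then $(M_1,\dots,M_J)$ is achievable if and only if $M(\Gamma)\ge R(\Gamma)$ for all $\Gamma\subseteq\Lambda$. In that case every distribution with a density achieves it.
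\end{THEO}

The number $R(\Gamma)$ equals $\max_PD(\Gamma,V_P)$ or exceeds it by one. The second case is the usual one in sparse models.

\begin{CORO}
\label{cor:sharp}
{\em (Converse)} Let $\cP$ be a common/innovation ESM whose family of column spans is invariant under permutations of $\{1,\dots,N\}$. Suppose that $P\in\cP$ leaves some index unused and has $K_j(P)\ge1$ for all $j$. Then every achievable tuple satisfies (\ref{eq:new}) with $V=V_P$.
\end{CORO}

So none of the inequalities (\ref{eq:new}) can be weakened for such a $P$, even if the decoder knows $P$ up to a permutation of the indices. Theorem~\ref{th:exact} and its corollary are proved in Appendix~\ref{app:exact}.

\begin{EXAMPLE}
In Example~\ref{ex:one}, condition (\ref{eq:old}) asks for five measurements in total. Theorem~\ref{th:ach} shows that $M_1=M_2=2$ suffices.

For a larger example, take all common/innovation matrices with $K_C(P)\le K_C$ and every $K_j(P)\le K$, where $J\ge2$, $1\le K\le K_C$ and $N>K_C+JK$. The maximum of (\ref{eq:ci}) is $(|\Gamma|+1)K$ for a nonempty proper subset $\Gamma$, and $K_C+JK$ for $\Lambda$. By Theorem~\ref{th:ach} and Corollary~\ref{cor:sharp}, the exact region is
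\[
M_j\ge2K+1\ \text{ for all }j,\qquad m\ge K_C+JK+1.
\]
Condition (\ref{eq:old}) requires $m\ge K_C+JK+J$.
\end{EXAMPLE}

\subsection{Recovery Without Enumeration}

The decoders above examine every location matrix, and there may be exponentially many. With suitably designed matrices this can be avoided at no cost in measurements. An {\em operation} below is an addition, subtraction, multiplication, division or comparison of real numbers.

\begin{THEO}
\label{th:fast}
{\em (Achievable, polynomial arithmetic)} There are a distribution of $\Phi$ and a decoder, depending only on $N$ and $M_1,\dots,M_J$, with the following property. For every $X$ that lies in an admissible pattern, the decoder returns $X$ with probability one, and its expected number of operations is $q^{O(1)}$. In particular, this holds if $X\in V_P$ for a common/innovation matrix $P$ with
\[
\sum_{j\in\Gamma}M_j\ \ge\ \sum_{j\in\Gamma}K_j(P)+K_C(\Gamma,P)+1\quad\text{for all nonempty }\Gamma\subseteq\Lambda.
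\]
\end{THEO}

Nothing is assumed about the sizes, separation or distribution of the nonzero values of $X$. The matrix entries, however, have far more than polynomially many digits. Our last result, proved in Appendix~\ref{app:bits}, controls their length.

\begin{THEO}
\label{th:bits}
{\em (Achievable, polynomial precision)} Let $t\ge0$ be an integer and let $0<\eta<1$. There are a distribution of integer matrices $\Phi$, with entries of $(q/\eta)^{O(1)}$ bits, and a decoder using $(J+1)^{2t}q^{O(1)}$ operations, with the following property. If $X$ lies in a pattern $V$ with
\begin{equation}
M(\Gamma)\ge D(\Gamma,V)+\max\{1,|\Gamma|-t\}\quad\text{for all nonempty }\Gamma\subseteq\Lambda,
\label{eq:t}
\end{equation}
then the decoder returns $X$ with probability at least $1-\eta$. For rational $Y$, its bit complexity is $(J+1)^{2t}$ times a polynomial in $q$, $1/\eta$ and the length of $Y$.
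\end{THEO}

Condition (\ref{eq:t}) is (\ref{eq:old}) when $t=0$, and it is (\ref{eq:new}) when $t=J-1$. For one $K$-sparse signal both read $M_1\ge K+1$.

\section{Central Proof and Dominant Matchings}
\label{sec:central}

The decoder of Theorem~\ref{th:fast} repeatedly finds a test that nearly vanishes at $X$ and imposes it. Our matrices are so unbalanced that the measurements behave like direct readings of individual entries, chosen by one dominant matching. Admissibility supplies more readings than there are blocks, and the pigeonhole principle then produces the test.

We begin with three facts about patterns. First, there are at most $q^2$ tests, each of norm at most $2$, and hence at most $2^{q^2}$ patterns.

Second, if $U$ is the common kernel of tests that all satisfy $|e(X)|\le b$, then
\begin{equation}
\dist(X,U)\le q^2b.
\label{eq:path}
\end{equation}
Indeed, replace each entry by a representative of its component, using $x_0(n)=0$ for the component of $0$. This changes each of the $JN$ entries by at most $Jb$.

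Third, admissibility of a pattern $U$ can be checked in polynomial time. As in~\cite{Duarte}, join each block to all measurements of the sensors that it meets. By Hall's theorem, the blocks can be matched to distinct measurements if and only if $D(\Gamma,U)\le M(\Gamma)$ for all $\Gamma$. So $U$ is admissible if and only if every $M_j\ge1$ and such a matching exists after any one measurement is deleted.

A {\em fit of $X$ in $F$} through a matrix $\Psi$ is a minimizer of $\|\Psi X-\Psi X'\|$ over $X'$ in the subspace $F$. It is computed from $\Psi X$ by linear algebra. In this section all fits are through $\Phi$.

\subsection{Proof of Theorem~\ref{th:fast}}

{\bf Construction of $\Phi$}: Let $B=(q+3)2^{q^2}$. Choose $k$ uniformly from $\{1,\dots,2^{q^2}\}$, and put
\[
\lambda=\lambda_k=\bigl(q^{8q}\bigr)^{(4B)^k},\qquad \beta=\lambda^{2^{q^2}}.
\]
Number the entries of $\Phi_1,\dots,\Phi_J$ by $p=0,\dots,mN-1$. Entry $p$ is $g_p\lambda^{2^p}$, where the $g_p$ are independent and uniform on $[1,2]$. This distribution has a density. We prove the next lemma in Section~\ref{sec:cond}.

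\begin{LEMM}
\label{lem:fit}
The matrix $\Phi$ is generic on every pattern $F$. For every $X$, some fit of $X$ in $F$ is within $\beta^{q+2}\dist(X,F)$ of $X$.
\end{LEMM}

{\bf The decoder}: Start with $U=\{0\}$ and perform at most $q+1$ rounds of the following steps.
\begin{enumerate}
\item If $U$ is admissible and $Y\in\Phi U$, return the preimage of $Y$ in $U$. Otherwise set $F=\R^{JN}$.
\item While $\Phi$ is not injective on $F$, do the following. Put $H=(F\cap\ker\Phi)+U$. Let $X'$ be the orthogonal projection onto $H^\perp$ of a fit of $X$ in $F$; all fits give the same $X'$. Call a test $e$ {\em eligible} if it vanishes on $U$, does not vanish on $F$, and has $\|e|_H\|\le\lambda^{-1/2}$. Choose an eligible $e$ that minimizes $|e(X')|$, and replace $F$ by $F\cap\ker e$.
\item Let $\widehat X$ be the unique fit of $X$ in $F$. Let $\widehat a$ be the maximum of $|e(\widehat X)|$ over the tests vanishing on $U$. Replace $U$ by the common kernel of those among them with $|e(\widehat X)|\le\widehat a\lambda^{-1/2}$.
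\end{enumerate}
If a step has no test to choose from, or the rounds end without an output, search all admissible patterns for a preimage of $Y$.

Each pass of Step~2 lowers $\dim F$, and square roots are avoided by comparing squares. The rounds therefore cost $q^{O(1)}$ operations. The search costs $2^{q^2}q^{O(1)}$. Any output lies in an admissible pattern and is consistent with $Y$. By Theorem~\ref{th:ach}, applied to the family of all patterns, it equals $X$ with probability one. It remains to show that the search is rarely used.

{\bf Good scales}: Call $\lambda$ {\em good} if no ratio $|e(X)|/|e'(X)|$ of two nonzero test values lies in $(\lambda^{1/4},\beta^{q+3}]$. This interval equals $(\lambda_k^{1/4},\lambda_{k+1}^{1/4}]$, so different values of $k$ give disjoint intervals. There are at most $q^4$ ratios. Hence $\lambda$ is good except with probability at most $q^42^{-q^2}$. We show that the search is never used when $\lambda$ is good, which gives the expected cost $q^{O(1)}$.

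{\bf The target of a round}: Let $V$ be the smallest pattern containing $X$. It is admissible. Suppose that a round starts with $U\subseteq V$ and does not stop at Step~1. Then $X\notin U$, so
\[
a=\max\{|e(X)|: e\text{ is a test vanishing on }U\}>0.
\]
Since $\lambda$ is good, each test vanishing on $U$ is either {\em large}, with $|e(X)|\ge a\lambda^{-1/4}$, or {\em small}, with $|e(X)|<a\beta^{-q-3}$.

Let $U^+$ be the common kernel of the small tests. A test vanishing at $X$ vanishes on $V\supseteq U$ and is small. Thus $U\subseteq U^+\subseteq V$. By (\ref{eq:path}),
\begin{equation}
\dist(X,U^+)\le q^2a\beta^{-q-3}.
\label{eq:near}
\end{equation}
It follows that every test vanishing on $U^+$ has $|e(X)|\le2q^2a\beta^{-q-3}<a\lambda^{-1/4}$, and so is small. In particular $U^+\ne U$.

We claim that the round replaces $U$ by $U^+$. This will finish the proof, because $\dim U$ then increases in every round while $U$ stays inside $V$. The key fact is the following lemma, proved in Section~\ref{sec:pigeon}.

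\begin{LEMM}
\label{lem:pigeon}
Let $U\subseteq U^+\subseteq F$ be patterns. If $U^+$ is admissible and $\Phi$ is not injective on $F$, then some eligible test vanishes on $U^+$.
\end{LEMM}

{\bf Step 2 preserves $F\supseteq U^+$}: Assume that this inclusion holds. By Lemma~\ref{lem:fit} and (\ref{eq:near}), some fit $\widetilde X$ of $X$ in $F$ satisfies
\begin{equation}
\|\widetilde X-X\|\le q^2a/\beta\le a/\lambda.
\label{eq:fit}
\end{equation}
Let $\Pi_H$ be the orthogonal projection onto $H$, and let $e$ be eligible. For every $u\in U$ we have $e(\widetilde X)-e(X')=e(\Pi_H(\widetilde X-u))$. Also $\dist(X,U)\le q^2a$ by (\ref{eq:path}). Therefore
\[
|e(X')-e(X)|\le\lambda^{-1/2}\dist(\widetilde X,U)+2a/\lambda\le2q^2a\lambda^{-1/2}<\tfrac14a\lambda^{-1/4}.
\]
So $|e(X')|$ is below $\frac12a\lambda^{-1/4}$ for a small eligible test, and above $\frac34a\lambda^{-1/4}$ for a large one. Lemma~\ref{lem:pigeon} provides a small eligible test. The chosen test is therefore small, and the inclusion is preserved.

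{\bf Step 3 finds $U^+$}: The fit is now unique, so (\ref{eq:fit}) holds for $\widehat X$. Hence $a/2\le\widehat a\le2a$. A small test has $|e(\widehat X)|\le3a/\lambda\le\widehat a\lambda^{-1/2}$. A large test has
\[
|e(\widehat X)|\ge a\lambda^{-1/4}-2a/\lambda>2a\lambda^{-1/2}\ge\widehat a\lambda^{-1/2}.
\]
Step~3 thus keeps exactly the small tests, which proves the claim. \qed

\subsection{Proof of Lemma~\ref{lem:fit}}
\label{sec:cond}

We use a standard leading-monomial expansion. Fix a set $I$ of rows of $\Phi$, and let $\Phi_I$ be the corresponding tuple of linear forms. A {\em selection} $f$ chooses an index in $\{1,\dots,N\}$ for each row in $I$. Let $\omega_f\ge1$ be the product of the chosen entries. Let $c_f$ be the tuple of chosen coordinate forms: a row of sensor $j$ with chosen index $n$ contributes $X\mapsto x_j(n)$. Any function $\psi$ that is multilinear in the rows satisfies
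\begin{equation}
\psi(\Phi_I)=\sum_f\omega_f\,\psi(c_f).
\label{eq:expand}
\end{equation}

There are at most $q^q$ selections. Distinct selections give distinct integer powers of $\lambda$, by uniqueness of binary expansions. Their weights therefore differ by a factor of at least $\lambda/2^q$. Suppose that each $\psi(c_f)$ is zero or has norm in $[1,q^q]$, and that not all are zero. Let $f^*$ have the largest weight among the selections with $\psi(c_f)\ne0$. Since $\lambda\ge q^{8q}$,
\begin{equation}
\psi(\Phi_I)=\omega_{f^*}\bigl(\psi(c_{f^*})+\zeta\bigr),\qquad\|\zeta\|\le q^{3q}/\lambda\le\tfrac12\lambda^{-1/2}.
\label{eq:dominant}
\end{equation}

Take $\psi$ to be a minor of $\Phi A_F$. Then $\psi(c_f)\in\{0,1,-1\}$, since each row of $A_F$ is zero or a standard unit vector. If this minor is nonzero for some block-diagonal matrix, the expansion (\ref{eq:expand}) for that matrix shows that some $\psi(c_f)$ is nonzero. By (\ref{eq:dominant}), the minor for our $\Phi$ has absolute value at least $1/2$. In particular, $\Phi$ is generic on $F$. Moreover $\sqrt J\|\Phi\|\le2q^{3/2}\beta^{1/2}\le\beta$. The following lemma now completes the proof. \qed

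\begin{LEMM}
\label{lem:inverse}
Let $F$ be a pattern, and let $\Psi$ have at most $q$ rows. Suppose that $\beta\ge\max\{q^2,\sqrt J\|\Psi\|\}$ and that every nonzero minor of $\Psi A_F$ has absolute value at least $1/2$. Then each $y\in\Psi F$ has a preimage in $F$ of norm at most $\beta^q\|y\|$. For every $X$, some fit of $X$ in $F$ through $\Psi$ is within $\beta^{q+2}\dist(X,F)$ of $X$.
\end{LEMM}

\noindent{\bf Proof of Lemma~\ref{lem:inverse}:} We have $\|A_F\|\le\sqrt J$. The nonzero singular values of $\Psi A_F$ are therefore at most $\beta$. Their product is at least $1/2$, so each is at least $\beta^{1-q}/2$. This gives a preimage of norm at most $2\sqrt J\beta^{q-1}\|y\|\le\beta^q\|y\|$.

Let $X_0$ be the point of $F$ nearest to $X$. Let $h$ be such a preimage of the orthogonal projection of $\Psi(X-X_0)$ onto $\Psi F$. Then $X_0+h$ is a fit, and it is within $(1+\beta^{q+1})\dist(X,F)$ of $X$. \qed

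\subsection{Proof of Lemma~\ref{lem:pigeon}}
\label{sec:pigeon}

Since $\nu(U^+)=0$, Lemma~\ref{lem:fit} shows that $\Phi$ is injective on $U^+$. Hence $F\ne U^+$. Choose $v\in F\setminus U^+$. Admissibility gives $\nu(U^++\R v)=0$, so by Lemma~\ref{lem:rank} some block-diagonal matrix is injective on $U^++\R v$. As $\Phi$ is generic on $F$, its rank $\rho$ on $F$ satisfies
\begin{equation}
\rho\ge\dim U^++1.
\label{eq:more}
\end{equation}
Choose a set $I$ of $\rho$ rows that are independent on $F$. Their common kernel in $F$ is $F\cap\ker\Phi$.

We work in the exterior algebra of $\R^{JN}$ with its Euclidean norm. Let $\xi_F$ and $\xi_U$ be the wedge products of the block indicators of $F$ and $U$; an empty product is $1$. For linear forms $\phi_1,\dots,\phi_\rho$, put
\[
\psi(\phi_1,\dots,\phi_\rho)=(\iota_{\phi_1}\cdots\iota_{\phi_\rho}\xi_F)\wedge\xi_U,
\]
where $\iota$ denotes contraction. This multilinear expression is nonzero exactly when the forms are independent on $F$ and their common kernel in $F$ meets $U$ trivially. It is then the wedge product of a basis of the sum of that kernel and $U$. In particular, $\psi(\Phi_I)$ is nonzero and represents $H$.

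Contraction by a coordinate form either gives zero or, up to sign, deletes the block containing that coordinate. So a nonzero $\psi(c_f)$ corresponds to a matching of the rows in $I$ with distinct blocks of $F$. Up to sign, it is a wedge product of $\dim H\le q$ block indicators. It has integer coordinates, and its norm lies in $[1,q^q]$.

Thus (\ref{eq:dominant}) applies. Let $H^*$ be the subspace represented by $\psi^*=\psi(c_{f^*})$. For $h\in H$ we have $h\wedge(\psi^*+\zeta)=0$, and so
\[
\dist(h,H^*)=\frac{\|h\wedge\psi^*\|}{\|\psi^*\|}\le\|h\|\,\|\zeta\|\le\tfrac12\lambda^{-1/2}\|h\|.
\]
Consequently every test vanishing on $H^*$ has $\|e|_H\|\le\lambda^{-1/2}$.

The $\rho$ coordinate forms in $c_{f^*}$ are independent on $F$. By (\ref{eq:more}), they outnumber the blocks of $U^+$. So either one of these coordinates lies in no block of $U^+$, or two lie in the same block. Let $e$ be that coordinate form in the first case, and the difference of the two in the second. Up to sign, $e$ is a test. It vanishes on $U^+$, and by independence it does not vanish on $F$. It also vanishes on $U$ and on the common kernel of $c_{f^*}$, hence on $H^*$. Thus $e$ is eligible. \qed

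\section{Discussion}

We have determined the measurement region for almost sure recovery in every ESM. Not knowing the location matrix costs each set of sensors at most one measurement, and Theorem~\ref{th:exact} identifies the sets that must pay it. The region also has a simple interpretation. The proof of the converse uses only that the sensors in $\Gamma$ produce $M(\Gamma)$ linear measurements in total. It still applies if they measure jointly and the decoder is given all the other signals. These cut-set constraints are therefore the only obstructions to distributed recovery.

For common/innovation models the bound (\ref{eq:new}) is attained without enumeration. The algorithmic results have limits. They use designed matrices rather than Gaussian ones, and we claim no useful noise tolerance for them. Theorem~\ref{th:fast} counts exact real operations. Theorem~\ref{th:bits} allows a positive failure probability, a setting that our converse does not address. We leave open whether (\ref{eq:new}) can be attained with entries of polynomial length and a running time polynomial in $J$ as well as $N$.

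\appendices

\section{Proofs of Lemma~\ref{lem:rank} and Theorem~\ref{th:ach}}
\label{app:rank}

The matrix $\Phi$ maps $V\cap\R^\Gamma$ into a space of dimension $M(\Gamma)$. This gives the inequality in Lemma~\ref{lem:rank}.

For equality we use the defect form of Rado's theorem~\cite{Rado,Perfect}: if $C_1,\dots,C_m$ are finite nonempty subsets of a vector space, then the largest rank of a choice $c_i\in C_i$, $1\le i\le m$, is
\[
\min_{I\subseteq\{1,\dots,m\}}\Bigl(\operatorname{rank}\bigcup_{i\in I}C_i+m-|I|\Bigr).
\]
For a row $i$ of sensor $j$, let $C_i$ consist of the $N$ coordinate forms of $x_j$, restricted to $V$. Given $I$, let $\Gamma$ be the set of sensors with no row in $I$. The union has rank $\dim V-D(\Gamma,V)$, and $m-|I|\ge M(\Gamma)$. So some block-diagonal matrix has rank at least $\dim V-\nu(V)$ on $V$. A corresponding minor is a nonzero polynomial in the entries of $\Phi$, and it vanishes only on a null set. \qed

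For Theorem~\ref{th:ach}, let $V_P$ be admissible. Then
\[
D(\Gamma,V_P+\R X)\le D(\Gamma,V_P)+1\le M(\Gamma)\quad\text{for all nonempty }\Gamma.
\]
By Lemma~\ref{lem:rank}, $\Phi$ is almost surely injective on each of the finitely many spaces $V_P+\R X$. Let $\sigma>0$ be a lower bound for its singular values on these spaces. Every difference $X'-X$ with $X'\in\mathcal{A}$ lies in one of them, which proves the inequality. A least squares estimate $\widehat X$ satisfies $\|Y+w-\Phi\widehat X\|\le\|w\|$, and hence $\|\Phi(\widehat X-X)\|\le2\|w\|$. \qed

\section{Proofs of Theorem~\ref{th:exact} and Corollary~\ref{cor:sharp}}
\label{app:exact}

{\bf Sufficiency}: Assume that $M(\Gamma)\ge R(\Gamma)$ for all $\Gamma$, and let $\Phi$ have a density. Taking $P=P'$ shows that $\nu(V_P)=0$. So $\Phi$ is almost surely injective on every $V_P$. Several ensembles of the model may still be consistent with $Y$, and the decoder must choose among them.

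Call $\Gamma$ {\em tight for $P$} if $D(\Gamma,V_P)=M(\Gamma)$. If $\Gamma$ is tight for both $P$ and $P'$, the hypothesis forces $D(\Gamma,V_P+V_{P'})\le M(\Gamma)$. Hence
\begin{equation}
(V_P+V_{P'})\cap\R^\Gamma=V_P\cap\R^\Gamma.
\label{eq:tight}
\end{equation}
Call $P$ a {\em candidate} if $Y\in\Phi V_P$, and let $X_P$ be the preimage of $Y$ in $V_P$. A candidate $P$ {\em defeats} a candidate $P'$ if the set of sensors at which $X_P$ and $X_{P'}$ differ is nonempty and tight for $P'$. The decoder returns $X_P$ for the first undefeated candidate $P$ in a fixed order.

Two candidates cannot defeat each other. Otherwise (\ref{eq:tight}) would put the nonzero vector $X_P-X_{P'}$ in $V_P\cap\ker\Phi$.

Now fix $X\in V_{P^*}$, so that $X_{P^*}=X$. We claim that almost surely $P^*$ defeats every candidate $P$ with $X_P\ne X$. Fix $P$ and a nonempty $\Gamma$ that is not tight for $P$. Consider
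\[
\Omega=\{h\in(V_P-X)\cap\R^\Gamma:\ h_j\ne0\text{ for all }j\in\Gamma\}.
\]
If nonempty, this is an open subset of an affine space of dimension $D(\Gamma,V_P)<M(\Gamma)$. For each $h\in\Omega$, the equation $\Phi h=0$ imposes exactly $M(\Gamma)$ independent linear conditions on $\Phi$. The pairs $(h,\Phi)$ with $h\in\Omega$ and $\Phi h=0$ therefore form a smooth manifold of dimension
\[
D(\Gamma,V_P)+mN-M(\Gamma)<mN.
\]
Its projection to the space of matrices is null. A finite union over $P$ and $\Gamma$ proves the claim.

Thus every wrong candidate is defeated. Only a wrong candidate could defeat $P^*$, and defeat is never mutual, so $P^*$ is undefeated. The decoder returns $X$.

{\bf Necessity}: Suppose that $\mu=M(\Gamma)<R(\Gamma)$. Then the model has subspaces $V,V'$ with $D(\Gamma,V)\ge\mu$, $D(\Gamma,V')\ge\mu$ and $D(\Gamma,V+V')>\mu$. We find distinct affine spaces $L,L'\subseteq V\cup V'$ of dimension $\mu$ that lie in one coset of $\R^\Gamma$.
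\begin{itemize}
\item If $V\cap\R^\Gamma$ or $V'\cap\R^\Gamma$ has dimension above $\mu$, take both $L$ and $L'$ inside it.
\item If these two spaces have dimension $\mu$ and differ, take them as $L$ and $L'$.
\item Otherwise they are one space $L_0$ of dimension $\mu$. There are $v\in V$ and $v'\in V'$ with $v-v'\in\R^\Gamma\setminus L_0$. Take $L=v+L_0$ and $L'=v'+L_0$.
\end{itemize}

Give $L$ and $L'$ Lebesgue measure, or counting measure if $\mu=0$. If the tuple were achievable, Fubini's theorem would give one matrix $\Phi$ for which the decoder is correct almost everywhere on both spaces. The decoder is correct at no more than one point of each fiber of $\Phi$. Hence $\Phi$ is injective on $L$ and on $L'$.

The measurements outside $\Gamma$ are constant on $L\cup L'$. So $\Phi$ maps both spaces bijectively onto the same affine space of dimension $\mu$. For almost every $Y$ in that space, $\Delta(\Phi,Y)$ equals both the preimage of $Y$ in $L$ and its preimage in $L'$. Such a $Y$ lies in $\Phi(L\cap L')$, which is null. This is a contradiction. \qed

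For Corollary~\ref{cor:sharp}, let $\Gamma$ be nonempty. Some sensor in $\Gamma$ has an innovation at an index $n$. Exchange $n$ with an unused index to obtain $V_{P'}$. The spaces $V_P\cap\R^\Gamma$ and $V_{P'}\cap\R^\Gamma$ are distinct and have equal dimension. Hence $R(\Gamma)\ge D(\Gamma,V_P)+1$. \qed

\section{Proof of Theorem~\ref{th:bits}}
\label{app:bits}

{\bf Construction of $\Phi$}: In this appendix, put
\[
Q=\lceil4q^22^{q^2}/\eta\rceil,\quad T=\lceil2q^4/\eta\rceil,\quad\beta=q^2Q,\quad\kappa=\beta^{q+2},\quad S=\kappa^3.
\]
Let $G=\mathrm{diag}(G_1,\dots,G_J)$, where $G_j$ is $M_j\times N$ with entries uniform on $\{1,\dots,Q\}$. Let $W=\mathrm{diag}(S^{2\ell_1},\dots,S^{2\ell_N})$, with each $\ell_n$ uniform on $\{1,\dots,T\}$. All choices are independent. Set $\Phi_j=G_jW$. These entries have $(q/\eta)^{O(1)}$ bits.

It suffices to recover $Z=(Wx_1,\dots,Wx_J)$ from $Y=GZ$. The same tests vanish at $X$ and at $Z$; call them {\em true}. We may take $V$ to be their common kernel, since (\ref{eq:t}) passes to subspaces.

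{\bf Three likely properties}: Let $g_j$ be the last row of $G_j$, and let $G^{(j)}$ be $G$ with that row removed. For a pattern $F$, let $h^{F,j}$ be $Z$ minus its fit of least norm in $F$ through $G^{(j)}$. Write $h^{F,j}_j\in\R^N$ for its $j$th signal.
\begin{enumerate}
\item[\textsf{P1.}] The matrices $G$ and $G^{(j)}$, each with its own numbers of rows, are generic on every pattern.
\item[\textsf{P2.}] For all $F$ and $j$, we have $|g_jh^{F,j}_j|\ge\frac12\|h^{F,j}_j\|_\infty$.
\item[\textsf{P3.}] Any two nonzero values $|e(Z)|$ and $|e'(Z)|$ at different indices differ by a factor of at least $S$.
\end{enumerate}

A nonzero polynomial of degree at most $q$ vanishes at the entries of $G$ with probability at most $q/Q$~\cite{Schwartz}. So \textsf{P1} fails with probability at most $(q+1)q2^{q^2}/Q$.

For \textsf{P2}, note that $h^{F,j}$ is independent of $g_j$. Condition on everything except the entry of $g_j$ that multiplies a largest entry of $h^{F,j}_j$. At most one integer value violates the inequality. So \textsf{P2} fails with probability at most $q2^{q^2}/Q$.

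For \textsf{P3}, fix tests at indices $n\ne n'$ and condition on $\ell_{n'}$. At most one value of $\ell_n$ puts the ratio in $(1/S,S)$. So \textsf{P3} fails with probability at most $q^4/T$.

These probabilities sum to at most $\eta$. We assume \textsf{P1}--\textsf{P3} from now on. Since all minors are integers, Lemma~\ref{lem:inverse} applies to $G$ and to each $G^{(j)}$.

{\bf An error certificate}: When $G$ is injective on $F$, let $Z_F$ be the fit of $Z$ in $F$ through $G$, and put $r(F)=\|Y-GZ_F\|$. We claim that
\begin{equation}
\|Z-Z_F\|_\infty\le\kappa\,r(F)\quad\text{for every admissible pattern }F.
\label{eq:cert}
\end{equation}
Write $h=Z-Z_F$ and $r=r(F)$, and fix $j$. By admissibility and \textsf{P1}, the matrix $G^{(j)}$ is injective on $F$. We have $h-h^{F,j}\in F$ and $\|G^{(j)}h^{F,j}\|\le\|G^{(j)}h\|\le r$. Lemma~\ref{lem:inverse} gives $\|h-h^{F,j}\|\le2\beta^qr$. Since $|g_jh_j|\le r$, it follows that $|g_jh_j^{F,j}|\le(1+2\beta^{q+1})r$. By \textsf{P2},
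\[
\|h_j\|_\infty\le2(1+2\beta^{q+1})r+2\beta^qr\le\kappa r,
\]
which proves (\ref{eq:cert}).

{\bf The decoder}: Keep a list $\cE$ of tests, initially all of them, and let $U$ be its common kernel. If $Y\in GU$, return a preimage in $U$. Otherwise perform a round, which carries out the following steps for every index $n$ and every set $E$ of at most $t$ tests at index $n$. For a set $E'$ of tests at index $n$, write $F(E')$ for the common kernel of $E'$ and the members of $\cE$ at the other indices.
\begin{enumerate}
\item If $G$ is not injective on $F(E)$, skip this pair $(n,E)$. Otherwise sort all tests at index $n$ by increasing $|e(Z_{F(E)})|$.
\item For each initial segment $E'$ of this order, including the empty one, put $F'=F(E')$. If $F'$ is admissible, mark every test with $|e(Z_{F'})|>2\kappa\,r(F')$.
\end{enumerate}
At the end of the round, delete the marked tests from $\cE$ and repeat. Stop with failure if none was deleted.

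There are at most $q^2+1$ rounds, and at most $(J+1)^{2t}$ sets $E$ per index. Every fit is computed directly from $G$, $Y$ and a block indicator matrix. This gives the stated operation and bit counts.

By (\ref{eq:cert}), a true test is never marked. So $U\subseteq V$ throughout. As $G$ is injective on $V$, any output equals $Z$. It remains to show that every round deletes a test.

{\bf Progress}: In a round we have $Z\notin U$. Let $e^*\in\cE$ attain $a=\max_{e\in\cE}|e(Z)|>0$, and let $n$ be its index. By \textsf{P3}, the members of $\cE$ at other indices have $|e(Z)|\le a/S$.

The blocks of $F(\emptyset)$ are the blocks of $U$ at the other indices, together with $J$ singletons at index $n$. By (\ref{eq:t}),
\[
D(\Gamma,F(\emptyset))\le D(\Gamma,V)+|\Gamma|\le M(\Gamma)+t.
\]
So \textsf{P1} gives $\dim(F(\emptyset)\cap\ker G)\le t$. The true tests at index $n$ have no common nonzero root in this space, because such a root would lie in $V\cap\ker G$. Some set $E$ of at most $t$ of them has the same property. For this $E$, the matrix $G$ is injective on $F(E)$. By (\ref{eq:path}) and Lemma~\ref{lem:inverse},
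\[
\|Z-Z_{F(E)}\|\le\delta:=\kappa q^2a/S.
\]

Let $E'$ be the initial segment of tests at index $n$ with $|e(Z_{F(E)})|\le2\delta$. It contains every true test at that index. Hence $F'=F(E')$ lies in $V$ and is admissible. Every test defining $F'$ has $|e(Z)|\le4\delta$. By (\ref{eq:path}), we get $r(F')\le4\beta q^2\delta$, and so
\[
4\kappa\,r(F')\le16\beta q^4a/\kappa<a.
\]
Now (\ref{eq:cert}) gives $|e^*(Z_{F'})|\ge a-2\kappa\,r(F')>2\kappa\,r(F')$. Thus $e^*$ is deleted. \qed

\end{document}
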